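\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\m}{\mathfrak m}
\newcommand{\cc}{\mathfrak c}
\newcommand{\U}{\mathsf U}
\newcommand{\D}{\mathsf D}
\newcommand{\V}{\mathsf V}
\newcommand{\Ho}{\mathsf H}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\begin{center}
{\Large Coincidences among thick skew Schur functions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Deciding when two products of Schubert classes in a Grassmannian are equal amounts to deciding when two skew Schur functions are equal. McNamara and van Willigenburg conjectured that every such equality comes from writing a shape as a composition and rotating some of the factors. We prove this, up to a discrepancy near the two ends of the shape, for all connected shapes with $n$ diagonals whose one-cell diagonals lie within $n/(C\log n)$ of the ends. Almost all shapes are of this kind. We also determine exactly when two compositions with the same period and a long outer factor have equal Schur functions, in terms of the outer factors. The same restrictions apply to equalities between the corresponding families of $K$-theoretic structure constants.
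\end{abstract}

\section{Introduction}

Duality collects the structure constants of the cohomology of a Grassmannian into skew Schur functions,
\[
s_{\nu/\lambda}=\sum_\mu C_{\lambda\mu}^\nu\,s_\mu ,
\]
and $s_{\nu/\lambda}$ represents the product of the Schubert class of $\lambda$ with the class dual to that of $\nu$. Li, Morse and Shields \cite{LMS} showed that the generating function $g_{\nu/\lambda}$ of reverse plane partitions collects Buch's $K$-theoretic constants $c_{\lambda\mu}^\nu$ \cite{Buch} in the same way. Tableau rules compute these coefficients one at a time, but do not say when two shapes have the same coefficients. Since $s_{\nu/\lambda}$ is the top-degree part of $g_{\nu/\lambda}$, every coincidence in $K$-theory (see \cite{Alw}) lies over a coincidence of skew Schur functions.

The classification of the latter is an open problem; see \cite{CP} for a recent mention. Billera, Thomas and van Willigenburg \cite{BTW} solved it for ribbons. Reiner, Shaw and van Willigenburg \cite{RSW} reduced it to connected shapes, and found necessary conditions and further families of coincidences. McNamara and van Willigenburg \cite{MW} unified these families in one composition $D\circ_WE$. They conjectured that two connected shapes have the same Schur function exactly when one is obtained from the other by rotating factors of an iterated composition \cite[Conjecture 5.7]{MW}. Jin and Li \cite{JL} settled the case of shapes in which exactly one pair of adjacent rows overlaps in more than one column.

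These classifications concern very thin shapes. A typical shape is thick: its one-cell diagonals are all close to its ends. Suppose a shape has $n$ diagonals, and all of them except at most $k$ at each end contain two or more cells, where $n\ge Ck\log 2k$. We prove in Theorem~\ref{main} that any nontrivial coincidence involving this shape agrees, outside $O(k\log 2k)$ diagonals at each end, with a coincidence obtained by rotating factors. Nothing is assumed about the thin parts, the number of factors, or the shapes of the factors. Along the way we prove an exact statement, Theorem~\ref{exact}: if two compositions with the same period and a long outer factor have equal Schur functions, then their inner parts differ by rotating factors and their outer factors have equal Schur functions.

This falls short of the conjecture. We do not remove the discrepancy at the ends, and Theorem~\ref{main} says nothing about shapes with a one-cell diagonal near the middle.

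The proof starts from duality. The gradient of a ratio of Jacobi--Trudi determinants factors into two power series, one for the shape and one for its rotation. The logarithmic derivative of each series is a projection, and the two projections are adjoint. For a thick coincidence, the difference of the projections of the two shapes nearly commutes with multiplication by a fixed series. It is then described by a finite matrix, and quadratic relations among the entries force the boundary of the shape to be periodic. Gallai's theory of comparability graphs \cite{Gal} produces the factors. This last step was suggested by Loewy's theorem on matrices with equal principal minors \cite{Loe}.

\section{Preliminaries}

A \emph{shape} is a connected skew shape $\nu/\lambda$ without empty rows or columns. If it has $\ell$ rows, it has $n=\nu_1+\ell-1$ diagonals. Its two boundaries are recorded by the subsets
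\[
A=\{\nu_i+\ell-i\},\qquad B=\{\lambda_i+\ell-i\}
\]
of $[0,n]$. We identify the shape with the word $x=x_0\cdots x_n$ whose letters are subsets of $\{1,2\}$, with $1\in x_s$ if $s\in B$ and $2\in x_s$ if $s\notin A$. The letters are named $\U=\{1,2\}$, $\V=\{1\}$, $\Ho=\{2\}$ and $\D=\emptyset$. For example, $(2,1)$ is $\U\V\Ho\D$ and $(2,2)$ is $\U\U\D\D$.

A \emph{step} of a word is a pair $(i,s)$ with $i\in x_s$. The \emph{height} at $s$ is $\sum_{a\le s}(|x_a|-1)$. For a shape this is the number of cells on diagonal $s$, where diagonals are numbered from $0$. Shapes are the words with height positive before the last letter and zero at the last letter. A \emph{core} is an interval $[l,r]$, $l<r$, such that the height is $1$ at $l-1$ and at $r$ and is at least $2$ in between.

Let $X\mapsto\bar X$ exchange $\U$ with $\D$ and fix $\V$ and $\Ho$. The rotation of $x$ by $180^\circ$ is given by $x^*_s=\overline{x_{n-s}}$. The Jacobi--Trudi identity reads
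\[
s_x=\det(h_{a-b})_{a\in A,\,b\in B}.
\]
The corresponding determinant is nonzero for every word whose heights are nonnegative and end at zero. We write $x\sim x'$ when $s_x=s_{x'}$, so that $x\sim x^*$. The polynomial $s_x$ is irreducible in $\mathbb Z[h_1,h_2,\dots]$ for every shape $x$ \cite{BRW}.

Put $K=\mathbb C(h_1,h_2,\dots)$, $\Omega=K((t))$ and $h=1+h_1t+h_2t^2+\cdots$. For real $a$, let $\m^a$ be the set of series of order at least $a$, and let $\m=\m^1$. For $\zeta\in\m$, let $\delta_\zeta$ be the derivation of $K$ with $\delta_\zeta h=\zeta h$. It depends $K$-linearly on $\zeta$. It acts on series coefficientwise, and on $K$-linear operators by $(\delta_\zeta p)(\xi)=\delta_\zeta(p(\xi))-p(\delta_\zeta\xi)$. If $p$ maps $\m^a$ into $\m^b$, so does $\delta_\zeta p$.

Values of operators are written with parentheses. In a product of operators a series stands for multiplication, so that $[p,f](\xi)=p(f\xi)-f\,p(\xi)$. All implied constants are absolute.

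\section{Compositions of skew shapes}

\subsection{Combinatorial background}

In terms of words, a composition is a substitution.

\begin{definition}
A \emph{block} $P$ of length $d$ is a word $P(\U)$ on positions $0,\dots,d-1$, with positive heights and final height $1$, together with two distinct marked steps $\alpha_1,\alpha_2$. For a letter $X$, the word $P(X)$ is obtained by deleting the steps $\alpha_i$ with $i\notin X$. Let $n_P$ be the first position at which $P(\D)$ has height $-1$. The \emph{rotated} block is
\[
P^*(X)_s=\overline{P(\bar X)_{n_P-s}}\qquad(\text{positions modulo } d).
\]
\end{definition}

Both marks lie in positions at most $n_P$, and $P^*$ is a block with $n_{P^*}=n_P$. For a shape $y=y_0\cdots y_m$, the shape $y\circ P$ is the word $P(y_0)\cdots P(y_m)$, cut off at position $md+n_P$, where its height first vanishes. For blocks $R$ and $Q$, the block $R\circ Q$ sends $X$ to the word obtained by substituting $Q$ into $R(X)$. Composition is associative. If $Q$ has length $d$, then
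\[
(y\circ Q)^*=y^*\circ Q^*,\qquad (R\circ Q)^*=R^*\circ Q^*,\qquad n_{R\circ Q}=d\,n_R+n_Q .
\]
We say that $P'$ is obtained from $P$ by \emph{rotating factors} if $P=P_1\circ\cdots\circ P_j$ and $P'=P'_1\circ\cdots\circ P'_j$ with each $P'_i\in\{P_i,P_i^*\}$.

Blocks play the role of the pairs $(E,W)$ of \cite{MW}, with $E=\U\D\circ P$. All our statements are in terms of blocks, and we do not carry out the translation into the hypotheses of that paper.

\begin{example}\label{stair}
Let $P(\U)=\U\Ho$, with marks $(2,0)$ and $(2,1)$. Then $P(\V)=\U\D$, $P(\Ho)=\V\Ho$, $P(\D)=\V\D$ and $P^*(\U)=\U\V$. The shapes $y\circ P$ have a staircase as inner boundary. The coincidences $y\circ P\sim y\circ P^*$ are the skew staircase coincidences of \cite{RSW}.
\end{example}

A \emph{track} modulo $d$ is one of the $2d$ sets $\{i\}\times(s+d\mathbb Z)$. In $y\circ P$, there are $d-1$ full tracks and $d-1$ empty tracks, and the two marked tracks spell $y$. The $d+1$ tracks met by $P(\U)$ are called the \emph{tracks of $P$}.

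\subsection{Duality}

A \emph{ray} is an infinite word with positive heights, infinitely many of which equal $1$. The ray of a shape is obtained by replacing its last letter with $\Ho\Ho\cdots$. The ray of a block is $P(\U)P(\Ho)P(\Ho)\cdots$. A pair of series $(f_1,f_2)$ is \emph{supported} on a word if $t^s$ occurs in $f_i$ only when $(i,s)$ is a step.

Each ray supports a unique pair $\Psi=(L,M)$ with $M=Lh$ and $L(0)=1$. Indeed, the linear system for $L$ is block triangular, with a break after each position of height $1$, and its diagonal blocks are nonsingular Jacobi--Trudi matrices. We write $\Psi_x,L_x,M_x$ for a shape and $\Psi_P,L_P,M_P$ for a block. Let $R_x$ be the coefficient of $t^n$ in $M_x$.

\begin{prop}\label{gradient}
We have $x\sim x'$ if and only if $R_x=R_{x'}$. This holds if and only if the shapes have the same number $n$ of diagonals and
\[
L_xL_{x^*}\equiv L_{x'}L_{x'^*}\pmod{t^n}.
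\]
\end{prop}

\begin{proof}
The last variable occurring in $s_x$ is $h_n$, and Cramer's rule gives $R_x=s_x/(\partial s_x/\partial h_n)$. The first claim follows from irreducibility. The polynomial $L_{x^*}$ involves only the powers $t^{n-a}$ with $a\in A$, and $M_x$ has no term $t^a$ with $a\in A\setminus\{n\}$. Hence $R_x=[t^n]L_xL_{x^*}h$. When this is differentiated, the terms containing derivatives of $L_x$ or $L_{x^*}$ vanish for the same reason. So $\partial R_x/\partial h_i=[t^{n-i}]L_xL_{x^*}$, and these derivatives determine the homogeneous function $R_x$.
\end{proof}

For a ray, define an operator on $\m$ by $\pi(\eta)=-\delta_\eta L/L$. Let $\m_i$ be the space of series in $\m$ involving only the powers $t^s$ for which $(i,s)$ is a step.

\begin{lemma}\label{proj}
The operator $\pi$ is the projection onto $L^{-1}\m_1$ along $M^{-1}\m_2$, and
\begin{equation}\label{riccati}
(\delta_\zeta\pi)(\xi)=\pi(\zeta)\pi(\xi)-\pi\bigl(\pi(\zeta)\xi+\zeta\pi(\xi)-\zeta\xi\bigr).
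\end{equation}
If the height at $s$ is $1$, then $\pi$ preserves $\m^{s+1}$. If $[l,r]$ is a core, then $\pi(t^r)$ has order $l$.
\end{lemma}

\begin{proof}
We have $\eta=-\delta_\eta L/L+\delta_\eta M/M$, and the two spaces meet trivially by the uniqueness of $\Psi$. For $\xi=t^s/L$ in the first space, differentiating $\pi(\xi)=\xi$ gives $(\delta_\zeta\pi)(\xi)=(1-\pi)(\pi(\zeta)\xi)$. For $\xi=t^s/M$ in the second, differentiating $\pi(\xi)=0$ gives $(\delta_\zeta\pi)(\xi)=\pi(\zeta\xi-\pi(\zeta)\xi)$. Both agree with \eqref{riccati}.

The coefficients of $L\pi(\eta)$ solve the block triangular system above, with the coefficients of $M\eta$ on the right-hand side. This gives the third claim. For $\eta=t^r$, the coefficients before $t^l$ vanish. That of $t^l$ is, up to sign, the determinant of $x_{l+1}\cdots x_{r-1}$ divided by the determinant of $x_l\cdots x_r$.
\end{proof}

The right side of \eqref{riccati} is the Nijenhuis torsion of $\pi$. It is symmetric in $\zeta$ and $\xi$.

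Now let $P$ be a block of length $d$. The $jd-1$ coefficients of $\Psi_P$ at steps in positions $1,\dots,jd-1$ generate $\mathbb C(h_1,\dots,h_{jd-1})$, so they are algebraically independent. The parts of $\Psi_P$ on the two marked tracks therefore have the form
\[
c_1t^{s_1}\quad\text{and}\quad c_2t^{s_2}h_P(t^d),\qquad c_1c_2\ne0,\quad h_P(0)=1,
\]
and $h\mapsto h_P$ defines a field embedding $\phi_P:K\to K$.

\begin{lemma}\label{bloch}
Let $P$ be a block of length $d$.
\begin{enumerate}
\item[(a)] If a pair of power series $(L,Lh)$ is supported modulo $t^{jd}$ on the tracks of $P$, then it is congruent modulo $t^{jd}$ to $c\Psi_P$ for some $c\in K[[t^d]]$.
\item[(b)] For a block $R$, we have $L_{R\circ P}=\phi_P(L_R)(t^d)\,L_P$ and $h_{R\circ P}=\phi_P(h_R)$. The first formula holds modulo $t^{md}$ when $R$ is replaced by a shape with $m$ diagonals.
\item[(c)] If $P'$ is obtained from $P$ by rotating factors, then $h_P=h_{P'}$, $L_PL_{P^*}=L_{P'}L_{P'^*}$, and $y\circ P\sim y\circ P'$ for every shape $y$.
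\end{enumerate}
\end{lemma}

\begin{proof}
For (a), subtract $c\Psi_P$ so as to remove the constant term and the terms on the first marked track in positions at least $d$. What remains is supported on the ray of $P$, and so vanishes modulo $t^{jd}$. For (b), the pair $\phi_P(L_R)(t^d)\Psi_P$ has the required support, because its marked tracks are monomial multiples of $\phi_P(L_R)(t^d)$ and $\phi_P(M_R)(t^d)$.

For (c), take the terms of $L_PM_{P^*}-M_PL_{P^*}=0$ with exponent congruent to $n_P$ modulo $d$. Only marked tracks contribute, and we get $h_P=h_{P^*}$. The first two claims now follow from (b).

The pair $(L,M)=\phi_P(L_y)(t^d)\Psi_P$ is supported, up to position $n$, on $x=y\circ P$ and one extra step, whose coefficient is $c_2\phi_P(R_y)$. The coefficient of $t^n$ in $LM_{x^*}-ML_{x^*}=0$ gives $R_{y\circ P}=c_P\,\phi_P(R_y)$, with $c_P$ independent of $y$. Taking $y=\U\D$ shows that $c_P=c_{P^*}$. Thus $y\circ P\sim y\circ P^*$, and $y\sim y'$ implies $y\circ P\sim y'\circ P$. The last claim follows by induction on the number of factors.
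\end{proof}

The last claim of (c) is the word form of the sufficient condition in \cite{MW}. The rest of the paper concerns its converse.

\section{Periodic operators}

\subsection{Matrices and tracks}

Fix $l\ge1$ and $z\in t+\m^2$. The group $\mu_l$ of $l$th roots of unity acts $K$-linearly on $\Omega=K((z))$ by $z\mapsto iz$. We write $f_i$ for the image of $f$ under $i\in\mu_l$. An operator $p$ on $\Omega$ is \emph{periodic} if it is linear over $K((z^l))$. It then has a matrix with entries in $\Omega$, defined by
\[
p(\xi)_i=\sum_{j\in\mu_l}p_{ij}\,\xi_j ,
\]
and the order of $p_{ij}$ depends only on $j/i$. We use three elementary facts.

First, suppose $\sum_jb_j\xi_j\in\m^{s+a}$ for $\xi=z^s$ and $l$ consecutive values of $s$. Then every $b_j$ lies in $\m^a$, by Fourier inversion.

Second, let $W$ be the $K$-span of the $z^s$ with $3l\le s<4l$. A $K$-bilinear map $W\times W\to\Omega$ has a unique expansion $\sum b_{ij}\zeta_i\xi_j$. If its values lie in $\m^a$, then the $b_{ij}$ lie in $\m^{a-O(l)}$. The same holds for linear and trilinear maps. We refer to this as \emph{comparing coefficients}.

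Third, let $d$ divide $l$. By averaging, $f\in K((z^d))+\m^a$ if and only if $f_i-f\in\m^a$ for all $i$ in a generating set of $\mu_d$.

\begin{lemma}\label{count}
Let $p$ be periodic, let $d$ divide $l$, and put $\cc=K((z^d))$. Assume that $p(1)\in\cc+\m$, and that $p_{ij}-p_{bj}\in\m$ whenever $i,b$ lie in one coset of $\mu_d$ and $j$ lies in another. Say that a nonzero residue modulo $d$ has type $1$, respectively type $2$, if it contains the order $s$ of a series $\eta$ for which $p(\eta)-\eta$, respectively $p(\eta)$, lies in $\cc+\m^{s+1}$. Then the numbers of residues of the two types add up to at most $d-1$.
\end{lemma}

\begin{proof}
Let $p^\circ$ retain the entries $p_{ij}$ with $j/i\in\mu_d$. It is $\cc$-linear, and $p-p^\circ$ maps $\m^s$ into $\cc+\m^{s+1}$. Let $\rho$ be the projection that deletes the terms $z^s$ with $d\mid s$. Its image has dimension $d-1$ over $\cc$, and $q=\rho p^\circ$ acts on this image.

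Choose one series $\eta$ for each residue of each type and replace it by $\rho(\eta)$, which has the same order. Since $\rho p^\circ(1)\in\m$, the operator $q-1$ strictly raises the order of each chosen vector of type $1$, and $q$ does so for type $2$. Vectors whose orders are distinct modulo $d$ are independent over $\cc$, and the order of a linear combination of them is the least order of its terms. So the same strict inequalities hold on the two spans. The spans therefore meet only in zero.
\end{proof}

\begin{lemma}\label{gallai}
Let $(U_{ij})$ and $(V_{ij})$ be antisymmetric arrays over a field of characteristic zero, indexed by a cyclic group of order at least $2$. Assume that their supports are disjoint and invariant under translation. Assume also that whenever $U_{ia}\ne0$ and $V_{ij}\ne0$, either $U_{ja}=U_{ia}$ or $V_{aj}=V_{ij}$. Then one of the two supports is a disconnected graph.
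\end{lemma}

\begin{proof}
Suppose both are connected. Colour each pair of vertices $U$, $V$ or blank. No triangle has three colours. A \emph{module} is a set of vertices that each outside vertex sees in a single colour. If two maximal proper modules overlapped, they would cover all vertices, and all edges leaving one of them would have one colour. So the maximal proper modules form a partition, which is invariant under translation, and the quotient has no nontrivial modules.

Gallai's theorem \cite{Gal} says that a colouring without three-coloured triangles has a partition into at least two modules with at most two colours between them. Our quotient therefore consists of a connected graph $G$, coloured $U$, and its connected complement, coloured $V$. In particular it has at least four vertices.

Represent the quotient by one vertex from each module. Orient the edges by choosing one element from each pair $\pm c$ of nonzero values. The two edges of an induced path of length two in $G$, or in its complement, then both enter or both leave the middle vertex. A graph with such an orientation has a transitive orientation \cite{GH}. For a graph without nontrivial modules, that orientation is unique up to reversal \cite{Gal}. So the square of a generating translation preserves transitive orientations of $G$ and of its complement. Their union is a linear order \cite{PLE}, so this square acts trivially. That is impossible for a transitive cyclic action on at least four vertices.
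\end{proof}

\subsection{From operators to blocks}

\begin{prop}\label{periodic}
There is an absolute constant $C$ with the following property. Let $P,P'$ be blocks of length $d$ with $n_P=n_{P'}$, and suppose that
\[
\frac{L_PL_{P^*}}{L_{P'}L_{P'^*}}\in K[[t^d]]+\m^N,\qquad N\ge Cd\log 2d .
\]
Then, after possibly exchanging its two marks, $P'$ is obtained from $P$ by rotating factors.
\end{prop}

\begin{proof}
We use induction on $d$, the case $d=1$ being trivial. Take $z=t$, $l=d$ and $\cc=K((t^d))$. Let $\Omega_i$ consist of the series involving only exponents congruent to some $s$ with $i\in P(\Ho)_s$. By Lemma~\ref{proj}, $\pi_P$ agrees on $\m^d$ with the periodic projection $p$ of $\Omega$ onto $L_P^{-1}\Omega_1$ along $M_P^{-1}\Omega_2$. The entries of $p$ have order greater than $-d$.

If $(L_P\eta,0)$ is supported on the tracks of $P$, we can clear the first marked track by subtracting an element of $\cc\Psi_P$. Hence $p(\eta)-\eta\in\cc$. Similarly $p(\eta)\in\cc$ if $(0,M_P\eta)$ is supported on the tracks of $P$. In particular $p(1)\in\cc$, and each track $\{i\}\times(s+d\mathbb Z)$ of $P$ supplies a series of type $i$ in the sense of Lemma~\ref{count}.

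Define $p^*,p',p'^*$ likewise, and put $\kappa=L_PL_{P^*}h\,t^{-n_P}$. The supports show that $p$ and $p^*$ are adjoint for the form $\Res(\eta\xi\kappa\,dt/t)$. In matrices, $\kappa_ip_{ij}=\kappa_jp^*_{ji}$. Write $\approx$ for congruence modulo $\m^{N-O(d)}$. By hypothesis, $p'_{ij}\approx(\kappa_j/\kappa_i)p'^*_{ji}$. Applying $\delta_\eta$ to the hypothesis shows that the columns of $p+p^*-p'-p'^*$ are constant up to $\approx$. So for $u=p-p'$,
\[
u_{ij}+(\kappa_j/\kappa_i)u_{ji}\approx2u_{jj}\approx2(\kappa_j/\kappa_i)u_{ii},
\]
and the same holds for $v=p-p'^*$.

From now on, subtract from each column of each of these matrices its diagonal entry. This changes the operators only by maps into $\cc$. We then have
\[
p^*\approx p-u-v,\qquad u_{ij}\approx-(\kappa_j/\kappa_i)u_{ji},\qquad v_{ij}\approx-(\kappa_j/\kappa_i)v_{ji}.
\]
By \eqref{riccati}, for $\zeta\in\m^d$ the coefficient of $\zeta_a$ in $\delta_\zeta(p_{ij}-p_{aj})$ is
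\begin{equation}\label{entry}
(p_{ia}-p_{ja})(p_{ij}-p_{aj}),
\end{equation}
plus the linear term $p_{ij}-p_{aj}$ if $a=j$. Add this for $p$ and $p^*$, and subtract it for $p'$ and $p'^*$. We obtain
\begin{equation}\label{cubicmatrix}
(u_{ia}-u_{ja})(v_{ij}-v_{aj})+(v_{ia}-v_{ja})(u_{ij}-u_{aj})\approx0 .
\end{equation}
For $j=a$ this gives $u_{ia}v_{ia}\approx0$.

Let $U_{ij}$ be the leading term of $u_{ij}/\kappa_j$ if $\ord u_{ij}<N/4$, and zero otherwise. Define $V_{ij}$ likewise. These arrays are antisymmetric with disjoint supports. If $U_{ia}$ and $V_{ij}$ are nonzero, the second product in \eqref{cubicmatrix} has order at least $3N/4-O(d)$. One factor of the first product then has order at least $N/4$. So Lemma~\ref{gallai} applies. Replacing $P'$ by $P'^*$ if necessary, we may assume that the support of $U$ is disconnected.

Let $\Gamma_\theta$ be generated by the ratios $j/i$ with $\ord u_{ij}<\theta$. It is a proper subgroup of $\mu_d$ for $\theta\le N/4$. There is a positive $\theta=O(d\log2d)$ with $\Gamma_\theta=\Gamma_{\theta+3d}$. Call this group $\mu_{d_1}$; thus $d_1<d$.

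If $d_1=1$, then all $u_{ij}$ lie in $\m$. Lemma~\ref{count}, applied to $p$ and the series supplied by both $P$ and $P'$, shows that these blocks have the same tracks. The same holds for $P^*$ and $P'^*$. So $P=P'$ up to exchanging the marks.

Let $d_1\ge2$. Suppose $\ord u_{ia}<\theta$ and $j\notin i\mu_{d_1}$. By \eqref{entry}, the coefficient of $\zeta_a$ in $\delta_\zeta(u_{ij}-u_{aj})$ is
\[
(u_{ia}-u_{ja})(p_{ij}-p_{aj})+(p'_{ia}-p'_{ja})(u_{ij}-u_{aj}).
\]
Testing $\zeta=t^d,\dots,t^{2d-1}$ shows that it has order at least $\theta+d$. Hence $p_{ij}-p_{aj}\in\m$. The pairs $(i,a)$ in question connect each coset, so Lemma~\ref{count} applies with modulus $d_1$. Counting the two tracks of residue zero, the tracks of $P$ lie in $d_1+1$ tracks modulo $d_1$. The same argument applies to $P^*$, and shows that the unmarked tracks of $P$ contain $d_1-1$ tracks modulo $d_1$.

Since $P(\U)$ has at least $d_1+1$ steps in its first $d_1$ positions, it follows that $P=R\circ Q$ with $Q$ of length $d_1$. Likewise $P'=R'\circ Q'$, and $n_Q=n_{Q'}$, $n_R=n_{R'}$. By Lemma~\ref{bloch}(b), the blocks $Q,Q'$ satisfy the hypothesis. By induction $Q'$ is obtained from $Q$ by rotating factors, after possibly exchanging its marks and the symbols $1,2$ in $R'$. By Lemma~\ref{bloch}(b),(c) and the injectivity of $\phi_Q$, the blocks $R,R'$ then satisfy the hypothesis with $N/d_1$ in place of $N$. A second use of induction finishes the proof.
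\end{proof}

\begin{theorem}\label{exact}
Let $P,P'$ be blocks of length $d$, and let $y,y'$ be shapes, where $y$ has at least $C\log2d$ diagonals. Then $y\circ P\sim y'\circ P'$ if and only if, after possibly exchanging both the marks of $P'$ and the letters $\V,\Ho$ in $y'$, we have $y\sim y'$ and $P'$ is obtained from $P$ by rotating factors.
\end{theorem}

\begin{proof}
Sufficiency was shown in the proof of Lemma~\ref{bloch}. Conversely, the two compositions have the same number of diagonals. So $y$ and $y'$ have the same number $m$ of diagonals, and $n_P=n_{P'}$. Proposition~\ref{gradient} and Lemma~\ref{bloch}(b) give the hypothesis of Proposition~\ref{periodic} with $N=md$, which proves the claim about $P'$. Cancelling $L_PL_{P^*}$ and using the injectivity of $\phi_P$ gives $L_yL_{y^*}\equiv L_{y'}L_{y'^*}$ modulo $t^m$. Hence $y\sim y'$.
\end{proof}

\section{Dual approach to thick coincidences}

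We now show that a thick coincidence creates its own period. Throughout this section $x\sim x'$ and $x'\notin\{x,x^*\}$. The shape $x$ has a core $[l,r]$, we put $k=\max(l,n-r)$, and we assume $n\ge Ck\log2k$ for a sufficiently large absolute constant $C$. Write
\[
\pi=\pi_x,\qquad u=\pi_x-\pi_{x'},\qquad v=\pi_x-\pi_{x'^*},\qquad \tau(f)=[t^n]\,fL_xL_{x^*}h .
\]
All these operators kill $\m^n$. The form $\tau(\eta\xi)$ on $\m/\m^n$ is nondegenerate, and by Proposition~\ref{gradient} it is the same for $x$ and $x'$. The supports in Lemma~\ref{proj} show that $\pi_{x^*}$ is the adjoint of $\pi_x$. Proposition~\ref{gradient} also gives
\begin{equation}\label{four}
\pi_x+\pi_{x^*}=\pi_{x'}+\pi_{x'^*}\qquad\text{on }\m/\m^n.
\end{equation}
So $u$ and $v$ are skew-adjoint. The \emph{lag} of an operator on $\m/\m^n$ is the largest amount by which it lowers the order.

\begin{lemma}\label{lag}
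The lags of $u$ and $v$ are nonnegative, and their sum is at most $n-2$.
\end{lemma}

\begin{proof}
If $u$ strictly raised orders, applying it to the series $t^s/L_x$ and $t^s/M_x$ would show that every step of $x$ is a step of $x'$. Then $x=x'$. The same argument applies to $v$.

Apply $\delta_\eta$ to \eqref{four}, evaluate at $\eta$ and use \eqref{riccati}. This gives $u(\eta)v(\eta)=u(\eta v(\eta))+v(\eta u(\eta))$. Pairing with $\eta$ yields $\tau(\eta\,u(\eta)v(\eta))=0$.

Write $u(\eta)=\sum c_{ab}\,\tau(t^b\eta)\,t^a$, where $0<a,b<n$. The polynomial $\sum c_{ab}t_1^at_2^b$ is antisymmetric. Its lowest homogeneous part $u_0$ has degree $n$ minus the lag. Define $v_0$ likewise. If the lags add up to at least $n-1$, every exponent in $u_0(t_1,t_2)v_0(t_1,t_3)$ is less than $n$. The functions $\tau(t^b\eta)$, $0<b<n$, are independent coordinates on $\m/\m^n$, so the symmetrization of this product vanishes. Setting $t_3=t_2$ gives $u_0v_0=0$, a contradiction.
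\end{proof}

Replacing $x'$ by $x'^*$ if necessary, we assume that the lag $e$ of $u$ is less than $n/2$. Put
\[
g=\pi(t^r),\qquad \zeta\star\xi=\zeta\,u(\xi)+\xi\,u(\zeta).
\]
The series $g$ has order $l$. Subtracting \eqref{riccati} for $x'$ from \eqref{riccati} for $x$ gives
\begin{equation}\label{star}
(\delta_\zeta u)(\xi)+[u,\pi(\zeta)](\xi)+[u,\pi(\xi)](\zeta)+\pi(\zeta\star\xi)
=u(\zeta\star\xi)+u(\zeta\xi)-u(\zeta)u(\xi).
\end{equation}

\begin{lemma}\label{commute}
The interval $[l,r]$ is a core of $x'$, and $e<l$. We have
\begin{equation}\label{comm}
[u,g](\m^l)\subset\m^{r-e},\qquad [u,g](\m)\subset\pi(\m^{r-e})+\m^{r-2e}.
\end{equation}
The sequence $a(s)=[t^s]u(t^{s+e})$, $0<s<n-e$, has period $l$ and is not constant.
\end{lemma}

\begin{proof}
Since $r-e>l$, the series $\pi_{x'}(t^r)$ has order $l$. By Lemma~\ref{proj}, $x'$ has a core containing $[l,r]$. The symmetric argument shows that the two cores are equal.

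Take $\zeta=t^r$ in \eqref{star}. The first term equals $(\delta_\xi u)(t^r)$, and so lies in $\m^{r-e}$. This gives the second inclusion in \eqref{comm}. If $\ord\xi>e$, then $\zeta\star\xi\in\m^{r+1}$, which $\pi$ preserves. Hence $[u,g](\xi)\in\m^{r-e}$.

It follows that $a(s+l)=a(s)$ when $s+l<r-e$. Skew-adjointness gives $a(n-e-s)=-a(s)$, which extends the periodicity to the whole range. The sequence is nonzero, so it takes two opposite nonzero values. Thus it is not constant, and $a(s)\ne0$ for some $s<l$. Since $u$ preserves $\m^l$, we get $s+e<l$.
\end{proof}

Write $g=cz^l$ with $c\in K$ and $z\in t+\m^2$, and use the notation of Section 4.1. In this section $\approx$ means congruence modulo $\m^{n-O(k)}$. Let $\tilde u$ be the periodic operator that agrees with $u$ on $z^l,\dots,z^{2l-1}$, and let $(u_{ij})$ be its matrix. By \eqref{comm}, $u-\tilde u$ maps $\m^l$ into $\m^{r-e}$. All $u_{ij}$ have order at least $-e$. Equality holds for some $i\ne j$, because $a$ is not constant.

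Write $\tau(f)=\Res(f\kappa\,dz/z)$ with $\kappa$ of order $-n$. The operator $\tilde u$ is skew-adjoint on $\m^{2k}$. So $\sum_j(\kappa_iu_{ij}+\kappa_ju_{ji})\eta_j$ has order greater than $-2k$ for all $\eta\in\m^{2k}$. Therefore
\begin{equation}\label{skew}
u_{ij}\approx-(\kappa_j/\kappa_i)u_{ji},\qquad u_{ii}\approx0 .
\end{equation}

A series $f$ is \emph{central to precision $N$} if $u_{ij}(f_j-f_i)\in\m^N$ for all $i,j$. Up to a loss of $O(k)$, this says that $[\tilde u,f]$ maps $W$ into $\m^N$. Such series form a $K[[g]]$-module. We call $f$ \emph{strongly central} if the precision is $n-O(k)$, and \emph{central} if it is $\varepsilon n$. Here $\varepsilon>0$ is an absolute constant, which will be decreased a bounded number of times. Series in $\m^{\varepsilon n}$ are central.

Let $\tilde\pi$ be the periodic operator that agrees with $\pi$ on $W$. The next proposition transfers periodicity from the difference $u$ to $\pi$ itself.

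\begin{prop}\label{central}
For $\eta\in\m$, the series $\delta_\eta g/g$ is central, and $\pi(\eta)-\tilde\pi(\eta)$ is central to precision $\min(n-O(k),\,\ord\eta+\varepsilon n)$.
\end{prop}

\begin{proof}
Put
\[
\pi^{(j)}=g^{-j}\pi g^j,\qquad w=\pi-\pi^{(1)},\qquad \hat w=\pi-2\pi^{(1)}+\pi^{(2)},
\]
so that $\pi g=g(\pi-w)$ and $wg=g(w-\hat w)$. The values of $w$ lie in $\m^0$, and those of $\hat w$ lie in $\m^{-l}$. By \eqref{riccati} with $\xi=t^r$,
\begin{equation}\label{dg}
\delta_\zeta g/g\approx w(\zeta).
\end{equation}
Let $(w_{ij})$ and $(\hat w_{ij})$ be the matrices of the periodic operators that agree with $w$ and $\hat w$ on $W$. Their entries have order at least $-O(k)$. Our aim is to show that $w$ takes central values.

\smallskip
\emph{Step 1: two linear identities.} Replace $\xi$ by $g\xi$ in \eqref{star}, and subtract $g$ times \eqref{star}. For the first term, use $[\delta_\zeta u,g]=\delta_\zeta[u,g]-[u,\delta_\zeta g]$ and \eqref{dg}. For $\zeta,\xi\in\m^{2l}$, we obtain
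\begin{equation}\label{C}
w(\zeta\star\xi)+[u,w(\zeta)](\xi)+[u,w(\xi)](\zeta)\approx0 .
\end{equation}
The only error to which $\pi$ is applied here is $\zeta\,[u,g](\xi)$. It lies in $\m^{r+1}$, so it remains negligible. If $\zeta$ is only in $\m$, then by \eqref{comm} the same computation gives \eqref{C} modulo $g^{-1}\pi(\m^{r-e})$.

Now replace $\zeta$ by $g\zeta$ in \eqref{C}, and subtract $g$ times \eqref{C}. For $\zeta,\xi\in\m^{2l}$, this gives
\begin{equation}\label{C2}
-\hat w(\zeta\star\xi)\approx[u,\hat w(\zeta)](\xi)\approx[u,\hat w(\xi)](\zeta),
\end{equation}
where the second congruence comes from the symmetry of $\star$.

\smallskip
\emph{Step 2: $\hat w$ is central.} The last expression in \eqref{C2} commutes with multiplication of $\zeta$ by powers of $g$, up to $\approx$. So $\hat w(g^j\zeta)-g^j\hat w(\zeta)$ is strongly central for $\zeta\in\m^{2l}$, uniformly in $j\ge0$. Consequently, for $\xi\in\m^{2l}$, the series
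\begin{equation}\label{poly}
w(g^j\xi)-g^j(w-j\hat w)(\xi),\qquad
\pi(g^j\xi)-g^j\Bigl(\pi-jw+\tbinom j2\hat w\Bigr)(\xi)
\end{equation}
are strongly central. Comparing coefficients in \eqref{C2} gives
\begin{equation}\label{sym}
u_{ib}(\hat w_{bj}-\hat w_{ij})\approx u_{ij}(\hat w_{jb}-\hat w_{ib}).
\end{equation}

We use the following principle twice. Suppose a polynomial vanishes on all complex solutions of a fixed finite system of equations. By the Nullstellensatz, a fixed power of it lies in the ideal of the system. So if the unknowns are series of order at least $-O(k)$ satisfying the system modulo $\m^{\varepsilon n}$, the value of the polynomial lies in $\m^{\varepsilon' n}$ for an absolute $\varepsilon'>0$. Our systems involve only the entries indexed by three indices $i,b,j$, not necessarily distinct, and the ratios of the corresponding $\kappa$'s.

Suppose, then, that \eqref{skew} and \eqref{sym} hold exactly over $\mathbb C$, and that $u_{ib}\ne0$. If $u_{ij}=0$, then \eqref{sym} gives $\hat w_{ij}=\hat w_{bj}$. If $u_{bj}=0$, exchanging $i$ and $b$ gives the same conclusion. Otherwise, the cases of \eqref{sym} with first index $j$ give $\hat w_{ij}=\hat w_{jj}=\hat w_{bj}$. So $u_{ib}(\hat w_{ij}-\hat w_{bj})$ always vanishes.

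By the principle, $\hat w$ is central on $W$, and hence on $\m^{2l}$. We record three consequences of \eqref{C2} and \eqref{poly}.
\begin{enumerate}
\item[(i)] $\hat w(\zeta\star\xi)\in\m^{\varepsilon n}$ for $\zeta,\xi\in W$.
\item[(ii)] On $\m^{2l}$, the operator $w$ is given by the matrix $(w_{ij})$ up to central series.
\item[(iii)] Both $\pi$ and $w$ map $\m^{\varepsilon n}$ to central series.
\end{enumerate}

\smallskip
\emph{Step 3: a quadratic identity.} Let $\zeta\in W$ and $\omega=\delta_\zeta g/g$. By \eqref{riccati},
\[
\delta_\zeta\pi^{(j)}=[\pi(\zeta)-j\omega,\pi^{(j)}]+\pi^{(j)}\zeta-\pi^{(j)}\zeta\pi^{(j)} .
\]
Taking the second difference in $j$ gives the exact identity
\[
2\bigl([\omega,w]-w\zeta w\bigr)=\delta_\zeta\hat w-[\pi(\zeta)-2\omega,\hat w]-\hat w\zeta+(\pi^{(1)}-w)\zeta\hat w+\hat w\zeta\pi^{(2)} .
\]
Apply it to $\xi=\eta\star\eta'$, with $\eta,\eta'\in W$. Every term on the right is central, by (i), (iii) and the centrality of $\hat w$ on $\m^{2l}$. Therefore
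\begin{equation}\label{quad}
w(\zeta)w(\xi)-w\bigl(w(\zeta)\xi\bigr)-w\bigl(\zeta w(\xi)\bigr)\quad\text{is central.}
\end{equation}

\smallskip
\emph{Step 4: $w$ is central on $\m^{2l}$.} For given $b,j$, put
\begin{align*}
X_i&=w_{ib}u_{bj}+w_{ij}u_{jb},\\
Y_i&=u_{ib}(w_{ij}-w_{bj})+u_{ij}(w_{ib}-w_{jb}),\\
E_i&=w_{ij}(Y_i-Y_j)-w_{ib}w_{bj}u_{bj}-w_{ij}w_{jj}u_{jb}.
\end{align*}
By \eqref{C}, $Y_i$ is the coefficient of $\eta_b\eta'_j$ in $w(\eta\star\eta')_i$, up to $\approx$. Computing the same coefficient from the matrix $(w_{ij})$ gives $X_i$. In \eqref{quad}, evaluate $w(\xi)$ by \eqref{C}, and evaluate the outer operators by (ii). The coefficient of $\zeta_j\eta_b\eta'_j$ in row $i$ is then $E_i$. Hence, modulo $\m^{\varepsilon n}$ and for all $i,a$,
\begin{equation}\label{system}
u_{ia}(Y_i-X_i-Y_a+X_a)\equiv0,\qquad u_{ia}(E_i-E_a)\equiv0 .
\end{equation}

Suppose again that \eqref{skew} and \eqref{system} hold exactly over $\mathbb C$. The first equation, with $a=b=j$, shows that $u_{ij}\ne0$ implies $w_{ij}=w_{jj}$. Assume that $u_{ib}\ne0$ and $\Delta=w_{ij}-w_{bj}\ne0$. Then $u_{ij}$ and $u_{bj}$ cannot both be nonzero. If both vanish, the first equation with $a=b$ reads $u_{ib}^2\Delta=0$, which is false.

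By symmetry we may therefore assume $u_{ij}=0\ne u_{bj}$. Then $w_{bj}=w_{jj}$ and $w_{ib}=w_{jb}=w_{bb}$, so
\[
Y_i=u_{ib}\Delta,\qquad Y_b=Y_j=0,\qquad X_i-X_b=u_{jb}\Delta .
\]
The first equation gives $u_{ib}=u_{jb}$. It follows that $E_i-E_b=u_{ib}\Delta^2$, contradicting the second equation.

So $u_{ib}(w_{ij}-w_{bj})$ always vanishes. By the principle of Step 2 and by (ii), $w$ is central on $\m^{2l}$.

\smallskip
\emph{Step 5: arguments of small order.} Let $\zeta\in\m$ and $\xi\in W$. By (iii), the series in $\pi(\m^{r-e})$ are central. So \eqref{C} holds up to a central series. By \eqref{comm}, $u-\tilde u$ takes central values on all of $\m$. Since $w(\xi)$ is central, it follows that $[u,w(\xi)](\zeta)$ is central. The series $w(\zeta\star\xi)$ is central too. Hence so is $[u,w(\zeta)](\xi)$.

Put $f=w(\zeta)$, and compare the coefficients of $\xi_j$ in rows $i$ and $j$. We get $u_{ij}^2(f_j-f_i)\in\m^{\varepsilon n}$, and so $u_{ij}(f_j-f_i)\in\m^{\varepsilon n/2}$. Thus $w$ is central on $\m$.

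The first claim now follows from \eqref{dg}. The second follows from \eqref{poly} when $\eta\in\m^{3l}$, and from $\pi g=g(\pi-w)$ when $\eta$ has smaller order.
\end{proof}

\begin{prop}\label{tracks}
There are a common divisor $d\ge2$ of $l$ and $n-r$, and a number $m=O(k\log2k)$, with the following property. For each of $x,x^*,x',x'^*$, the steps in positions $[0,n-m]$ lie in $d+1$ tracks modulo $d$. Moreover, $u_{ij}\in\m^{5k}$ whenever $j/i\notin\mu_d$.
\end{prop}

\begin{proof}
For $1\le\theta\le n/2$, let $d_\theta$ be the order of the group generated by the ratios $j/i$ with $\ord u_{ij}<\theta$. It is at least $2$.

Everything above applies equally to the pairs $(x',x)$, $(x^*,x'^*)$ and $(x'^*,x^*)$. By \eqref{four} their difference operators are $\pm u$, although each pair has its own $g$ and $z$. We claim that $d_\theta$ is the same for all four. Take $f=z^{d_\theta}$ for one pair. Up to $\approx$, the operator $[u,f]$ raises orders on $\m^k$ by at least $\theta+d_\theta$. In the matrix for any other pair, this says that $u_{ij}(f_j-f_i)\in\m^{\theta+d_\theta}$. So $\ord u_{ij}<\theta$ forces $(j/i)^{d_\theta}=1$, which proves the claim. In particular $d_\theta$ divides both $l$ and $n-r$.

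Choose $\theta=O(k\log2k)$ with $d_\theta=d_{\theta+5k}$, call this number $d$, and put $\cc=K((z^d))$. A series central to precision $N$ lies in $\cc+\m^{N-\theta}$. We check the hypotheses of Lemma~\ref{count} for $\tilde\pi=(\pi_{ij})$.

By Proposition~\ref{central}, $\sigma=\delta_\zeta z/z$ is central. The derivation $\delta_\zeta-\sigma z\partial_z$ commutes with $\mu_l$. Hence
\[
(\delta_\zeta\tilde u)(\xi)=\sum_j(\delta_\zeta u_{1j})\,\xi_j+\sum_ju_{1j}(\sigma-\sigma_j)\,z\partial_z\xi_j ,
\]
and the second sum lies in $\m^{\varepsilon n}$.

Let $\ord u_{ib}<\theta$ and $j\notin i\mu_d$. In \eqref{star}, take $\zeta,\xi\in W$ and replace $\pi(\zeta\star\xi)$ by $\tilde\pi(\zeta\star\xi)$. The identity then holds up to a central series. Compare the coefficients of $\zeta_b\xi_j$ in rows $i$ and $b$. The term $[u,\pi(\xi)](\zeta)$ contributes $u_{ib}(\pi_{bj}-\pi_{ij})$ to the difference. Every other contribution involves an entry of $\tilde u$ between different cosets, or its derivative, and has order at least $\theta+5k-4l$. So $\pi_{ij}-\pi_{bj}\in\m$. Also $\pi(g)=g$, so Proposition~\ref{central} gives $\tilde\pi(1)\in\cc+\m$.

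Let $(i,s)$ be a step of $x$ with $0<s\le n-m$, where $m=\theta+O(k)$ is large enough. If $i=1$, then $\pi$ fixes $t^s/L_x$. If $i=2$, then $\pi$ kills $t^s/M_x$. By Proposition~\ref{central}, the residue of $s$ is either zero or of type $i$. Lemma~\ref{count} leaves at most $d-1$ tracks besides the two of residue zero. The same argument applies to the other three shapes.
\end{proof}

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. Let $x$ be a shape with $n$ diagonals and a core $[l,r]$, put $k=\max(l,n-r)$, and assume $n\ge Ck\log2k$. Suppose $x'\sim x$ and $x'\notin\{x,x^*\}$. Then, after possibly replacing $x'$ by $x'^*$, there exist
\begin{itemize}
\item a common divisor $d\ge2$ of $l$ and $n-r$,
\item distinct blocks $P,P'$ of length $d$, related by rotating factors, and
\item a shape $y$,
\end{itemize}
such that $y\circ P$ and $y\circ P'$ have $n$ diagonals and agree with $x$ and $x'$, respectively, outside the first and last $O(k\log2k)$ letters.
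\end{theorem}

\begin{proof}
Take $d$ and $m$ from Proposition~\ref{tracks}, with $m\ge2k$. Since heights are positive, the first $d$ letters of $x$ meet all $d+1$ of the tracks provided for $x$. The statement for $x^*$ says that $d-1$ of these tracks are full in $x$ on $[m,n]$. Marking the other two makes the first $d$ letters of $x$ into a block $P$.

A periodic word whose height rises by $1$ in each period has only one starting point per period from which all heights are positive. So the block obtained in the same way from $x^*$ is $P^*$, and $n_P\equiv n$ modulo $d$. Define $P'$ from $x'$.

Let $N=d\lfloor(n-m)/d\rfloor$. By Lemma~\ref{bloch}(a), there are $\gamma,\gamma'\in K[[t^d]]$ with
\[
\Psi_x\equiv\gamma\Psi_P,\qquad\Psi_{x'}\equiv\gamma'\Psi_{P'}\pmod{t^N},
\]
and the same holds for the rotations. By Propositions~\ref{gradient} and~\ref{periodic}, we can label the marks so that $P'$ is obtained from $P$ by rotating factors. In particular $h_P=h_{P'}$.

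It remains to compare the marked tracks of $x$ and $x'$. By Lemma~\ref{proj}, the pair $g\Psi_x$ is supported on $x$ modulo $t^r$. So $g\in K[[t^d]]+\m^N$, by Lemma~\ref{bloch}(a). Hence each $i\in\mu_d$ acts as $t\mapsto it$, up to an error that raises orders by at least $n/2$. By \eqref{skew} and Proposition~\ref{tracks}, $\tilde u$ is then the sum of two operators. One is linear over $K((t^d))$ and has zero diagonal, and the other raises orders by at least $5k$.

Let $p,p^*,p',p'^*$ be the projections attached to the blocks in the proof of Proposition~\ref{periodic}, before their diagonals are subtracted. Lemma~\ref{bloch}(c) gives $p+p^*=p'+p'^*$, and adjoint matrices have equal diagonals. So $p-p'$ has zero diagonal as well. On the other hand, for $\eta\in\m^l$,
\[
(\tilde u-p+p')(\eta)\equiv\delta_\eta\log(\gamma'/\gamma)\pmod{t^N},
\]
and the right side lies in $K[[t^d]]$. A periodic operator with such values has constant columns, and so is determined by its diagonal. It follows that
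\begin{equation}\label{same}
\ord\delta_\eta\log(\gamma'/\gamma)\ge\min(\ord\eta+5k,\,N)\qquad(\eta\in\m^l).
\end{equation}
It also follows that $P\ne P'$, since $\tilde u$ does not strictly raise orders.

Let $l\le jd\le N-d$, and suppose $x$ has a step on its $i$th marked track at a position $s\in[jd,(j+1)d)$. For $\eta=-t^s/L_x$ or $\eta=t^s/M_x$, according to the row of this step, $\delta_\eta$ changes only the coefficient of $\Psi_x$ at that step. So $\delta_\eta\log(\gamma\,h_P(t^d)^{i-1})$ has order exactly $jd$. By \eqref{same}, the same holds with $\gamma'$ in place of $\gamma$. The corresponding coefficient on the $i$th marked track of $\Psi_{x'}$ is therefore nonzero, so $x'$ has the corresponding step. The converse holds by symmetry.

Thus every interval $[jd,(j+1)d)$ contained in $[m,N)$ reads $P(y_j)$ in $x$ and $P'(y_j)$ in $x'$, for the same letter $y_j$. Before these intervals the height of $x$ rises by at most $1$ per period, and after them it falls by at most $1$ per period. So the letters $y_j$ can be completed at both ends to a shape $y$ with $(n-n_P)/d$ diagonals.
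\end{proof}

The hypothesis of Theorem~\ref{main} holds for almost all shapes. The shapes with $n$ diagonals are counted by the Catalan number $\mathrm{Cat}_n$, and $\mathrm{Cat}_{s+1}\mathrm{Cat}_{n-s}$ of them have height $1$ at $s$. So the proportion having a one-cell diagonal farther than $k$ from both ends is $O(k^{-1/2})$.

\begin{cor}
Let $n\ge Ck\log2k$, and consider the shapes with $n$ diagonals that have a core $[l,r]$ with $l\le k$ and $n-r\le k$.
\begin{enumerate}
\item[(a)] If $\gcd(l,n-r)=1$, the shape is determined up to rotation by its Schur function.
\item[(b)] At most $2^{\,n+O(k\log2k)}$ of these shapes are not determined up to rotation by their Schur functions. For odd $n$ and $k\ge2$, at least $2^{\,n-O(\log n)}$ are not.
\item[(c)] Suppose $\nu/\lambda$ is one of these shapes, and $\nu'/\lambda'$ is a shape with $c_{\lambda\mu}^{\nu}=c_{\lambda'\mu}^{\nu'}$ for all $\mu$. Then the two shapes are equal, are rotations of each other, or satisfy the conclusion of Theorem~\ref{main}.
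\end{enumerate}
\end{cor}

\begin{proof}
Part (a) is immediate. For the upper bound in (b), there are at most $4^{n/2+1}$ choices for $y$, and $2^{O(k\log2k)}$ choices for the block and the ends.

For the lower bound, take $P$ from Example~\ref{stair}. Let $y\ne y^*$ have $(n-1)/2$ diagonals, of which only the first and last have one cell. Then $y\circ P$ has the core $[2,n-2]$. It has the same Schur function as $y\circ P^*$, which is neither equal to it nor its rotation.

In (c), the expansion of \cite{LMS} gives $g_{\nu/\lambda}=g_{\nu'/\lambda'}$, and we take top-degree parts.
\end{proof}

\end{document}
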